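\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\lambda}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ck}{\bar{\mathbf{k}}}
\newcommand{\cl}{\bar{\mathbf{l}}}
\newcommand{\cm}{\bar{\mathbf{m}}}
\newcommand{\cp}{\bar{\mathbf{p}}}
\newcommand{\U}{U^{\la_1,\la_2;\bk}_{\la_3;n,\bp}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
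\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\title{Rankin--Cohen brackets on tube domains, multivariable Racah polynomials and associativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the change of bracketing for iterated Rankin--Cohen brackets on an irreducible symmetric tube domain of any rank $r$, when the three arguments and the result are scalar-valued. The intermediate brackets are vector-valued and indexed by partitions, and the transition coefficients are given by the Racah polynomials of type $BC_r$. Rank one is the theorem of Labriet and Poulain d'Andecy. As applications, we extend to every rank the identities expressing the associativity of the Eholzer product, and we find all linear relations between these iterated brackets.
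\end{abstract}

\section{Introduction}

Rankin--Cohen brackets (RC brackets below) are bi-differential operators producing a new modular form from two given ones \cite{Cohen,Rankin}. For functions $f,g$ of one variable, of weights $\la,\mu$, they are
\begin{equation}\label{eq:RC1}
[f,g]_k=\sum_{j=0}^k(-1)^j\binom{\la+k-1}{k-j}\binom{\mu+k-1}{j}f^{(j)}g^{(k-j)} .
\end{equation}
The study of their identities was begun by D.~Zagier \cite{Zagier}, and the associativity of the Eholzer product $\sum_k[f,g]_k\hbar^k$ was proved in \cite{CMZ,CM}. Q.~Labriet and L.~Poulain d'Andecy \cite{LP} showed that all these identities follow from antisymmetry and from the relations
\begin{equation}\label{eq:LP}
[[f_1,f_2]_k,f_3]_{n-k}=\sum_{p=0}^nU^{\la_1,\la_2;k}_{\la_3;n,p}\,[f_1,[f_2,f_3]_p]_{n-p},
\end{equation}
whose coefficients are explicit multiples of Racah polynomials. For later work on identities and on trilinear brackets in one variable, see \cite{Dotsenko,MZ}.

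RC brackets also exist on symmetric domains of higher rank. We refer to \cite{Ban,EI} for Siegel and related modular forms, and to \cite{Clerc,Nakahama19,Nakahama26,Peetre,PZ} for general domains. To our knowledge, no analogue of \eqref{eq:LP} has been obtained in rank $r\geq2$. There the scalar brackets do not suffice (see Example \ref{ex:rank2}), and vector-valued ones have to be used in the intermediate step.

Let $V$ be a simple Euclidean Jordan algebra of rank $r$, with Peirce constant $2\theta$, determinant $\Delta$ and inner product $(x|y)=\tr(xy)$. Put $\nu=\dim V/r=1+\theta(r-1)$. The Siegel half-space corresponds to $V=\mathrm{Sym}_r(\R)$ and $\theta=\frac12$. For $r=1$ the value of $\theta>0$ plays no role. Under the structure group, the polynomials on $V$ split into irreducible spaces $\Pol_\bm$, indexed by the partitions $\bm$ with at most $r$ parts. We write $\Pi_\bm$ for the projection on $\Pol_\bm$ and $K_\bm(x,u)$ for the component of $e^{(x|u)}$ in $\Pol_\bm$, and we set
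\[
(a)_\bm=\prod_{i=1}^r(a-\theta(i-1))_{m_i},\qquad d_\bm=\dim\Pol_\bm,\qquad \kappa_\bm=\frac{d_\bm}{(\nu)_\bm}.
\]
Following \cite{Peetre,PZ}, the bracket of two scalar functions of weights $\la,\mu$ is the $\Pol_\bk$-valued function
\begin{equation}\label{eq:RC}
[f,g]_\bk(z,u)=\sum_{\ba,\bb\subseteq\bk}(-1)^{|\ba|}\frac{(\la)_\bk(\mu)_\bk}{(\la)_\ba(\mu)_\bb}\,\Pi_\bk\Big(K_\ba(\partial_z,u)f(z)\cdot K_\bb(\partial_z,u)g(z)\Big),
\end{equation}
where $\Pi_\bk$ acts on $u$. We give it the weight $\la+\mu$, and we denote its symbol by $C^{\la,\mu}_\bk(\xi,\eta;u)$.

Fix $n\in\N$ and let $\bn=(n,\dots,n)$. For $\bk\subseteq\bn$, let $\ck=(n-k_r,\dots,n-k_1)$ be the complementary partition. We have $\Pol_\bn=\C\Delta^n$, so a linear form $\tau$ is defined by $\Pi_\bn q=\tau(q)\Delta^n$. For a $\Pol_\bk$-valued function $F$ of weight $\la$ and a scalar function $g$ of weight $\mu$, we put $\mu^*=2\nu-2n-\la-\mu$ and
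\begin{equation}\label{eq:RC2}
[F,g]_{\ck}(z)=\tau\Big(C^{\mu,\mu^*}_{\ck}(\partial_{z_2},-\partial_{z_1}-\partial_{z_2};u)\,F(z_1,u)g(z_2)\Big)\Big|_{z_1=z_2=z} .
\end{equation}
We also put $[g,F]_{\ck}=(-1)^{|\ck|}[F,g]_{\ck}$. This is a covariant bracket with scalar values, of weight $\la+\mu+2n$ (Proposition \ref{prop:second}). For $r=1$, both \eqref{eq:RC} and \eqref{eq:RC2} reduce to \eqref{eq:RC1}.

Finally, with $m'_j$ the length of the $j$-th column of $\bm$, let
\begin{gather*}
h_\bm(t)=\prod_{(i,j)\in\bm}\big(t+m_i+j-2-\theta(m'_j+i-2)\big),\\
H_\bp(t)=(-1)^{|\cp|}\,h_\bp(t)\,h_{\cp}(2\nu-2n-t),\qquad
\binom{\bn}{\bk}=\frac{d_\bk\,(\nu)_\bn}{(\nu)_\bk(\nu)_{\ck}} .
\end{gather*}
Our main result is the following.

\begin{theo}\label{thm:main}
Let $\la_1,\la_2,\la_3\in\C$, and put $s=\la_1+\la_2$, $t=\la_2+\la_3$ and $\gamma=\la_1+\la_2+\la_3+n-\nu$. Assume that $H_\bp(t)\neq0$ for all $\bp\subseteq\bn$, which holds whenever $\operatorname{Re}t>2\theta(r-1)$. Then for every $\bk\subseteq\bn$ and all scalar functions $f_i$ of weights $\la_i$,
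\begin{equation}\label{eq:main}
[[f_1,f_2]_\bk,f_3]_{\ck}=\sum_{\bp\subseteq\bn}\U\,[f_1,[f_2,f_3]_\bp]_{\cp}\ ,
\end{equation}
where
\begin{equation}\label{eq:U}
\U=\binom{\bn}{\bk}\frac{(\la_2)_\bk(\la_3)_{\ck}(\gamma)_\bp}{(\la_3)_\bp\,H_\bp(t)}\,R_{\bp,\bk},
\qquad
R_{\bp,\bk}=\sum_{\bm\subseteq\bn}\frac{\kappa_\bm\,I_\bm(\bk;s)\,I_\bm(\bp;t)}{(\la_2)_\bm(\gamma)_\bm(-n)_\bm}.
\end{equation}
Here $I_\bm$ is Okounkov's interpolation polynomial, normalised as in Section \ref{sec:interp}. The product $H_\bp(t)\,\U$ is a polynomial in $\la_1,\la_2,\la_3$, and this gives the meaning of \eqref{eq:U} when another denominator vanishes.
\end{theo}

The $R_{\bp,\bk}$ are values of the multivariable Racah polynomials of J.F.~van Diejen and J.V.~Stokman \cite{vDS} (Remark \ref{rem:racah}). They differ from the Tratnik polynomials, which arise from many factors for $\mathfrak{sl}_2$. For $r=1$ we have
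\[
\kappa_m=\frac1{m!},\qquad I_m(k;s)=(-1)^m(-k)_m(k+s-1)_m,\qquad H_p(t)=(t+p-1)_p(t+2p)_{n-p}.
\]
So $R_{p,k}$ is the Racah ${}_4F_3$, and we recover \cite[Theorem 1.1]{LP} under the sole condition $\la_2+\la_3\notin\{0,-1,\dots,2-2n\}$. As a first application, we show that the coefficients \eqref{eq:U} sum to $1$ over $\bk$. This gives, in every rank, identities which for $r=1$ are the associativity of the Eholzer product. As a second one, we determine all linear relations between iterated brackets with three scalar arguments and scalar values.

\medskip
Theorem \ref{thm:main} has the following meaning in representation theory. The tensor product of two scalar holomorphic discrete series is multiplicity free, and its components are detected by the brackets \eqref{eq:RC} \cite{PZ}. For large weights, the covariant tri-differential operators from the weights $\la_1,\la_2,\la_3$ to the scalar weight $\la_1+\la_2+\la_3+2n$ form a space of dimension $\binom{n+r}{r}$, and each order of coupling provides a basis (Proposition \ref{prop:basis}). Thus \eqref{eq:U} gives the $6j$-symbols of the automorphism group of the tube domain for four scalar outer representations and arbitrary intermediate ones.

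The proof in \cite{LP} rests on a known convolution formula for Jacobi polynomials. We restrict instead the symbols to a slice, on which the two bases become two families of multivariable Jacobi polynomials, and we compare these through the spherical polynomials. The use of symbols is the F-method of T.~Kobayashi and M.~Pevzner \cite{KP}. The passage through an intermediate basis is in the spirit of \cite{Rosengren}, and the matrix inversion that we need is a $q=1$ analogue of one of E.~Rains \cite{Rains}. On the side of special functions, the closest result we know is that of G.~Zhang \cite{Zhang}, who obtained multivariable Wilson polynomials as spherical transforms of weighted Jacobi polynomials.

\section{Tensor product of scalar modules on a tube domain}

This section collects the facts that we use on Jordan algebras and interpolation polynomials, and computes the symbol of \eqref{eq:RC}. Its results are essentially known, and we prove them in the normalisation needed later. Parameters are called \emph{generic} when they avoid a suitable countable union of hyperplanes.

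\subsection{Polynomials on a Jordan algebra}

Our reference is \cite{FK}. Let $e$ be the unit of $V$ and $\Omega$ its symmetric cone. Let $P(x)$ be the quadratic representation, and $P(x,y)$ its polarisation, with $P(x,x)=P(x)$. Let $L$ be the identity component of the linear automorphism group of $\Omega$, with Lie algebra $\mathfrak l$, and let $M$ be the stabiliser of $e$ in $L$. The group $L$ is transitive on $\Omega$ and stable under the adjoint $\ell\mapsto\ell^*$. We have $\Delta(\ell x)=\chi(\ell)\Delta(x)$, with $\chi(\ell)=\mathrm{Det}(\ell)^{1/\nu}$. The map $a\square b:x\mapsto P(a,x)b$ lies in $\mathfrak l$, its adjoint is $b\square a$, and its trace is $\nu(a|b)$.

On the space $\Pol$ of complex polynomials on $V$ we use the bilinear Fischer form $\langle p,q\rangle=p(\partial)q(0)$. The following facts are standard \cite[Chapters VII, XI, XII]{FK}.
\begin{itemize}
\item[(F1)] The $\Pol_\bm$ are pairwise inequivalent irreducible $L$-modules. They are mutually orthogonal and homogeneous of degree $|\bm|$. The product of $\Pol_\bm$ by a linear form lies in the sum of the $\Pol_\bl$ with $\bl\supset\bm$ and $|\bl|=|\bm|+1$ (see \cite{Upmeier}).
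\item[(F2)] The kernel $K_\bm$ is symmetric, $K_\bm(\ell x,y)=K_\bm(x,\ell^*y)$, and $\langle K_\bm(\cdot,y),q\rangle=(\Pi_\bm q)(y)$. The $M$-invariants of $\Pol_\bm$ are spanned by one polynomial $\phi_\bm$, with $\phi_\bm(e)=1$, and $K_\bm(x,e)=\kappa_\bm\phi_\bm(x)$.
\item[(F3)] For $y\in\Omega$ and small $x$, we have $\Delta(y)^{-a}\Delta(y^{-1}-x)^{-a}=\sum_\bm(a)_\bm K_\bm(x,y)$.
\item[(F4)] For $\bk\subseteq\bn$, the map $q\mapsto\Delta(y)^nq(y^{-1})$ is a bijection from $\Pol_\bk$ to $\Pol_{\ck}$, which sends $\phi_\bk$ to $\phi_{\ck}$. In particular $d_\bk=d_{\ck}$.
\end{itemize}
Reversing the order of the factors in $(a)_\bn/(a)_{\ck}$ gives
\begin{equation}\label{eq:compl}
(a)_\bn=(-1)^{|\bk|}\,(a)_{\ck}\,(\nu-n-a)_\bk .
\end{equation}
We define the Pieri coefficients $c_{\bm,\bl}$ by $\tr(x)\phi_\bm(x)=\sum_\bl c_{\bm,\bl}\,\phi_\bl(x)$.

\begin{lemm}\label{lem:tau}
Let $\bk\subseteq\bn$, $q\in\Pol_\bk$ and $y\in\Omega$. For every partition $\bm$,
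\begin{equation}\label{eq:tau}
\tau\big(q\,K_\bm(\cdot,y)\big)=\delta_{\bm,\ck}\,\frac{\Delta(y)^nq(y^{-1})}{(\nu)_{\ck}} .
\end{equation}
Moreover, $d_\bm\,c_{\bm,\bl}=d_\bl\,c_{\cl,\cm}$ for all $\bm,\bl\subseteq\bn$.
\end{lemm}
\begin{proof}
By (F2), $\langle\Delta^n,\Delta^n\rangle=(\nu)_\bn$, so $\tau=\langle\cdot,\Delta^n\rangle/(\nu)_\bn$. Using (F3) with $a=-n$, we get
\[
\sum_\bm\langle qK_\bm(\cdot,y),\Delta^n\rangle=\langle q,\Delta(y+\cdot)^n\rangle=(-1)^{|\bk|}(-n)_\bk\,\Delta(y)^nq(y^{-1}).
\]
As a function of $y$, the term of index $\bm$ lies in $\Pol_\bm$, while the right-hand side lies in $\Pol_{\ck}$. Formula \eqref{eq:tau} now follows from \eqref{eq:compl} with $a=\nu$.

For $y=e$ it gives $\tau(\phi_\bk\phi_\bm)=\delta_{\bm,\ck}/d_\bk$. Hence $\tau(\tr\cdot\,\phi_\bm\phi_{\cl})$ is equal both to $c_{\bm,\bl}/d_\bl$ and to $c_{\cl,\cm}/d_\bm$.
\end{proof}

\subsection{Interpolation polynomials}\label{sec:interp}

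As a function of the eigenvalues of $x$, the polynomial $\phi_\bm(x)$ is $P_\bm(x;\theta)/P_\bm(1^r;\theta)$, where $P_\bm$ is the monic Jack polynomial (with parameter $\alpha=1/\theta$ in the notation of \cite{Stanley}). The expansion of $e^{\tr x}$ in Jack polynomials \cite{Stanley} gives
\[
\kappa_\bm=P_\bm(1^r;\theta)\prod_{(i,j)\in\bm}\big(1+m_i-j+\theta(m'_j-i)\big)^{-1}.
\]
We let $I_\bm(\bk;s)$ be the polynomial $I_\bm(\bk;\theta;h)$ of \cite[Section 2A]{OO}, taken at $h=\frac{s-1}2+\theta$ and divided by $P_\bm(1^r;\theta)$. These polynomials come from \cite{Okounkov}, and \cite{Koornwinder} is a survey. By Propositions 2.1 and 2.2 and formula (2.2) of \cite{OO}, they have the following properties.
\begin{itemize}
\item[(I1)] Let $y_i=k_i+\frac{s-1}2-\theta(i-1)$. Then $I_\bm(\bk;s)$ is a symmetric polynomial of degree $|\bm|$ in $y_1^2,\dots,y_r^2$, with coefficients polynomial in $s$. Its top-degree part is $\phi_\bm(y_1^2,\dots,y_r^2)$.
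\item[(I2)] For a partition $\bk$, we have $I_\bm(\bk;s)=0$ unless $\bm\subseteq\bk$.
\item[(I3)] We have $\kappa_\bm I_\bm(\bm;s)=h_\bm(s)$.
\end{itemize}
We put $\epsilon_s(\bk)=\sum_ik_i\big(k_i+s-1-2\theta(i-1)\big)$. This is $\sum_iy_i^2$ up to a term independent of $\bk$. If $|\bk|\neq|\bm|$, then $\epsilon_s(\bk)\neq\epsilon_s(\bm)$ for generic $s$.

\begin{lemm}\label{lem:interp}
For all partitions $\bk,\bm$,
\begin{equation}\label{eq:pieri}
\big(\epsilon_s(\bk)-\epsilon_s(\bm)\big)I_\bm(\bk;s)=\sum_\bl c_{\bm,\bl}\,I_\bl(\bk;s).
\end{equation}
For $\bp,\bq\subseteq\bn$ and $\bar t=2\nu-2n-t$,
\begin{equation}\label{eq:inv}
\sum_{\bm\subseteq\bn}d_\bm\,I_{\cm}(\cp;\bar t)\,I_\bm(\bq;t)=\delta_{\bp,\bq}\,N_\bp,\qquad\text{where }N_\bp=(-1)^{|\cp|}\frac{(\nu)_\bp H_\bp(t)}{\kappa_{\cp}} .
\end{equation}
\end{lemm}
\begin{proof}
Both formulas are polynomial in the parameter, so we may take it generic.

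By (I1), the difference of the two sides of \eqref{eq:pieri} is a symmetric polynomial of degree at most $|\bm|$ in the $y_i^2$. It is therefore a combination of the $I_\bl$ with $|\bl|\leq|\bm|$. By (I2), it vanishes at all partitions $\bk$ with $|\bk|\leq|\bm|$. The matrix $(I_\bl(\bk;s))$ is triangular with non-zero diagonal, by (I2) and (I3). So the difference is zero.

Let $\Sigma$ be the left-hand side of \eqref{eq:inv}. Only the terms with $\bp\subseteq\bm\subseteq\bq$ contribute. Thus $\Sigma=0$ unless $\bp\subseteq\bq$, and (I3) gives the case $\bp=\bq$. Replacing $(\bk,t)$ by $(\ck,\bar t)$ changes $y_i$ into $-y_{r+1-i}$, so that $\epsilon_t(\bp)-\epsilon_t(\bm)=\epsilon_{\bar t}(\cp)-\epsilon_{\bar t}(\cm)$. Applying \eqref{eq:pieri} to each of the two factors in $\Sigma$, we find
\[
\big(\epsilon_t(\bq)-\epsilon_t(\bp)\big)\Sigma=\sum_{\bm,\bl\subseteq\bn}\big(d_\bm c_{\bm,\bl}-d_\bl c_{\cl,\cm}\big)I_{\cm}(\cp;\bar t)\,I_\bl(\bq;t).
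\]
The indices not contained in $\bn$ have been dropped by (I2). This sum vanishes by Lemma \ref{lem:tau}, so $\Sigma=0$ for $\bp\subsetneq\bq$.
\end{proof}

\subsection{Scalar and vector-valued modules}

The Lie algebra $\mathfrak g$ of the automorphism group of the tube $V+i\Omega$ consists of the vector fields $X(z)=a+Tz+P(z)v$, with $a,v\in V$ and $T\in\mathfrak l$. A function $F(z,u)$, polynomial in $u$, has \emph{weight} $\la$ when $\mathfrak g$ acts on it by
\[
\pi_\la(X)F=\partial^z_{X(z)}F+\partial^u_{X'(z)u}F+\frac{\la}{2\nu}\Tr\big(X'(z)\big)F .
\]
This action commutes with each $\Pi_\bk$ and satisfies the Leibniz rule, weights being added in products. Scalar functions are those independent of $u$. We identify $f(z)\Delta(u)^k$, of weight $\la$, with the scalar function $f$ of weight $\la+2k$, since the two actions agree. In particular $\tau\circ\pi_\la(X)=\pi_{\la+2n}(X)\circ\tau$. Operators commuting with $\mathfrak g$ are called \emph{covariant}.

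On scalar functions, the field $P(z)v$ acts by $E^\la_v=\partial_{P(z)v}+\la(z|v)$. Its adjoint for the Fischer form is the Bessel operator $B^\la_v$. We use it together with a second operator:
\[
B^\la_v=(x|P(\partial)v)+\la(v|\partial),\qquad \mathcal E_s=(x|P(\partial)x)+s(x|\partial).
\]
In such formulas the derivatives always act before the multiplications. Let $D_\la$ be the operator acting on $\Pol_\bm$ by the scalar $(\la)_\bm$.

\begin{lemm}\label{lem:bessel}
We have $D_\la B^\la_v=\partial_vD_\la$. The operator $\mathcal E_s$ acts on $\Pol_\bm$ by the scalar $\epsilon_s(\bm)$.
\end{lemm}
\begin{proof}
Let $G(z,y)=\Delta(y)^{-\la}\Delta(y^{-1}-z)^{-\la}$ and $w=(y^{-1}-z)^{-1}$. Differentiating gives
\[
E^\la_vG=\la\big(P(z)w+z\,\big|\,v\big)G,\qquad \partial^y_vG=\la\big(P(y^{-1})w-y^{-1}\,\big|\,v\big)G .
\]
These are equal, because $y^{-1}=z+w^{-1}$ and $P(z+w^{-1})w=P(z)w+2z+w^{-1}$. By (F3), $G=D_\la e^{(z|y)}$. Hence $E^\la_vD_\la=D_\la\circ(z|v)$, and the first claim follows by taking adjoints.

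The operator $\mathcal E_s$ commutes with $L$, so it is scalar on $\Pol_\bm$. At $x=e$ it is the Laplacian plus $s\partial_e$. We apply it to $\prod_j\Delta_j^{m_j-m_{j+1}}\in\Pol_\bm$, where the $\Delta_j$ are the principal minors for a Jordan frame $e_1,\dots,e_r$. At $e$, the function $\log\Delta_j$ has gradient $e_1+\dots+e_j$ and Laplacian $-\sum_{i\leq j}(1+2\theta(i-1))$. The scalar is thus $\sum_im_i^2-\sum_im_i(1+2\theta(i-1))+s|\bm|=\epsilon_s(\bm)$.
\end{proof}

A polynomial $S(\xi_1,\dots,\xi_m;u)$ is the \emph{symbol} of the operator
\[
A_S(f_1,\dots,f_m)(z,u)=S(\partial_{z_1},\dots,\partial_{z_m};u)\,f_1(z_1)\cdots f_m(z_m)\big|_{z_1=\dots=z_m=z}.
\]

\begin{lemm}\label{lem:symbol}
The operator $A_S$ is covariant from the scalar weights $\la_1,\dots,\la_m$ to the weight $\sum_i\la_i$ if and only if, for all $\ell\in L$ and $v\in V$,
\begin{equation}\label{eq:cov}
S(\ell^*\xi_1,\dots,\ell^*\xi_m;u)=S(\xi_1,\dots,\xi_m;\ell u),\qquad\sum_iB^{\la_i}_vS=0,
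\end{equation}
where $B^{\la_i}_v$ acts on $\xi_i$. If all $D_{\la_i}$ are invertible, such a symbol is determined by its restriction to $\xi_m=0$.
\end{lemm}
\begin{proof}
The operator $A_S$ commutes with translations, and the first condition expresses commutation with $\mathfrak l$. Assume that it holds, and let $X=P(z)v$. The bracket of $X$ with a constant field lies in $\mathfrak l$. So the commutator of $A_S$ with $X$ is translation invariant, and it vanishes as soon as it vanishes at $z=0$. Since $X(0)=0$ and $X'(0)=0$, this means that $\langle S,\sum_iE_v^{\la_i}f\rangle=0$ for all polynomials $f(z_1,\dots,z_m)$. This is the second condition.

By Lemma \ref{lem:bessel}, the polynomial $Q=(D_{\la_1}\otimes\dots\otimes D_{\la_m})S$ is then invariant under simultaneous translation of the $\xi_i$. If $S$ vanishes for $\xi_m=0$, so does $Q$. Hence $Q=0$, and $S=0$.
\end{proof}

\subsection{Tensor product of two scalar modules}

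We have $K_\bk(\eta-\xi,u)=\Pi_\bk\big(e^{-(\xi|u)}e^{(\eta|u)}\big)$. By (F1), this involves only components in $\Pol_\ba(\xi)\otimes\Pol_\bb(\eta)$ with $\ba,\bb\subseteq\bk$. For generic weights, the symbol of \eqref{eq:RC} is therefore
\begin{equation}\label{eq:C}
C^{\la,\mu}_\bk(\xi,\eta;u)=(\la)_\bk(\mu)_\bk\,(D_\la\otimes D_\mu)^{-1}K_\bk(\eta-\xi,u).
\end{equation}
It satisfies \eqref{eq:cov}, by (F2) and Lemma \ref{lem:bessel}. As \eqref{eq:RC} is polynomial in $\la,\mu$, the bracket is covariant for all weights. We also read from \eqref{eq:C} that
\begin{gather}
C^{\la,\mu}_\bk(\xi,\eta;u)=(-1)^{|\bk|}C^{\mu,\la}_\bk(\eta,\xi;u)=C^{\mu,\la}_\bk(-\eta,-\xi;u),\label{eq:sym}\\
C^{\la,\mu}_\bk(0,\eta;u)=(\la)_\bk K_\bk(\eta,u),\qquad C^{\la,\mu}_\bk(\xi,0;u)=(\mu)_\bk K_\bk(-\xi,u).\label{eq:zero}
\end{gather}

We set $J^{\la,\mu}_\bk(x)=C^{\la,\mu}_\bk(x,e-x;e)$. The next result shows that this is a Jacobi polynomial of type $BC_r$, since \eqref{eq:J} is the binomial formula of \cite[Proposition 2.3]{OO}.

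\begin{theo}\label{thm:jacobi}
For all $\la,\mu\in\C$,
\begin{align}
J^{\la,\mu}_\bk(x)&=\kappa_\bk\sum_{\bm\subseteq\bk}\frac{(\la)_\bk}{(\la)_\bm}\,I_\bm(\bk;\la+\mu)\,K_\bm(-x,e),\label{eq:J}\\
C^{\la,\mu}_\bk(-x,x;u)&=h_\bk(\la+\mu)\,K_\bk(x,u).\label{eq:top}
\end{align}
\end{theo}
\begin{proof}
We may take $\la,\mu$ generic. Write $s=\la+\mu$, $C=C^{\la,\mu}_\bk$ and $J=J^{\la,\mu}_\bk$. Consider the operator
\[
\mathcal E=\mathcal E^\xi_s+\mathcal E^\eta_s+2\big(\xi\,\big|\,P(\partial_\xi,\partial_\eta)\eta\big).
\]
It sends $q(\eta-\xi)$ to $(\mathcal E_sq)(\eta-\xi)$. Its last term is $2\big((\eta\square\partial_\eta)\xi\,|\,\partial_\xi\big)$, which acts on the variable $\xi$ through vector fields of $\mathfrak l$. By symmetry, the same is true for $\eta$. So $\mathcal E$ commutes with $D_\la\otimes D_\mu$, and \eqref{eq:C} and Lemma \ref{lem:bessel} give $\mathcal EC=\epsilon_s(\bk)C$.

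On the other hand, \eqref{eq:cov} at $v=\xi+\eta$ says that $C$ is annihilated by
\[
\mathcal B=\big(\xi\,|\,P(\partial_\xi)(\xi+\eta)\big)+\big(\eta\,|\,P(\partial_\eta)(\xi+\eta)\big)+\big(\xi+\eta\,|\,\la\partial_\xi+\mu\partial_\eta\big).
\]
Subtracting, we find
\[
\mathcal B-\mathcal E=\big(\xi\,|\,P(\partial_\xi-\partial_\eta)\eta\big)+\big(\la\eta-\mu\xi\,|\,\partial_\xi-\partial_\eta\big).
\]
This operator restricts to the subspace $(\xi,\eta)=(x,e-x)$, where it becomes $B^\la_e-\mathcal E_s$. Hence
\begin{equation}\label{eq:ode}
(B^\la_e-\mathcal E_s)J=-\epsilon_s(\bk)J .
\end{equation}

The polynomial $J$ is $M$-invariant, so we can write $J=\sum_\bm\alpha_\bm K_\bm(-x,e)/(\la)_\bm$. The bases $\{K_\bm(\cdot,e)\}$ and $\{\phi_\bm\}$ of $M$-invariants are dual, and $\partial_e$ is adjoint to the multiplication by $\tr$. Thus $\partial_eK_\bl(\cdot,e)=\sum_\bm c_{\bm,\bl}K_\bm(\cdot,e)$. By Lemma \ref{lem:bessel}, equation \eqref{eq:ode} becomes
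\[
\big(\epsilon_s(\bk)-\epsilon_s(\bm)\big)\alpha_\bm=\sum_\bl c_{\bm,\bl}\,\alpha_\bl .
\]
The degree of $J$ is at most $|\bk|$, and its part of degree $|\bk|$ is $C(x,-x;e)$. By \eqref{eq:cov} and Schur's lemma, $C(-x,x;u)$ is a multiple of $K_\bk(x,u)$. So $\alpha_\bm=0$ when $|\bm|\geq|\bk|$ and $\bm\neq\bk$. By descending induction on $|\bm|$, a solution of the recurrence with this property is determined by $\alpha_\bk$.

By (I2) and \eqref{eq:pieri}, the sequence $I_\bm(\bk;s)$ is such a solution, and $I_{\mathbf 0}=1$. Therefore $\alpha_\bm=J(0)I_\bm(\bk;s)$, where $J(0)=(\la)_\bk\kappa_\bk$ by \eqref{eq:zero}. This proves \eqref{eq:J}. Its term $\bm=\bk$, together with (I3), gives the constant in \eqref{eq:top}.
\end{proof}

\section{Iterated brackets and proof of the main theorem}

We now turn to the bracket \eqref{eq:RC2}. It is a transpose of \eqref{eq:RC}, a device which in rank one amounts to the threefold symmetry of RC brackets found in \cite{CMZ,Zagier}.

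\begin{prop}\label{prop:second}
The bracket \eqref{eq:RC2} is covariant, with values of scalar weight $\la+\mu+2n$. If $\bk=(k,\dots,k)$ and $F=f\Delta^k$, it coincides with the bracket \eqref{eq:RC} of index $\ck$ of the scalar functions $f,g$ of weights $\la+2k,\mu$.
\end{prop}
\begin{proof}
Covariance is an identity between differential operators with polynomial coefficients, so we may work with smooth functions on $V$. Let $\varphi\in C_c^\infty(V)$ have weight $\mu^*$. Integration by parts gives
\[
\int_V[F,g]_{\ck}\,\varphi\,dz=\int_V\tau\big(F\cdot[g,\varphi]_{\ck}\big)\,dz .
\]
The integrand on the right depends covariantly on $(F,g,\varphi)$, and its scalar weight is $\la+\mu+\mu^*+2n=2\nu$. In this weight $\pi_{2\nu}(X)f=\operatorname{div}(fX)$. So the integral is a $\mathfrak g$-invariant trilinear form. For the same reason, the transpose of $\pi_{\mu^*}(X)$ is $-\pi_{2\nu-\mu^*}(X)$. As $\varphi$ is arbitrary and $2\nu-\mu^*=\la+\mu+2n$, the first claim follows.

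In the second claim both operators are covariant. By \eqref{eq:zero}, both symbols restrict to $(\mu)_{\ck}K_{\ck}(-\xi,u)$ when the variable attached to $g$ is set to zero. They are equal for generic weights by Lemma \ref{lem:symbol}, and hence for all weights.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We introduce a fourth weight and a fourth variable,
\[
\la_4=2\nu-2n-\la_1-\la_2-\la_3,\qquad\xi_4=-\xi_1-\xi_2-\xi_3 .
\]
Note that $\gamma=\nu-n-\la_4$ and $\la_1+\la_4=\bar t=2\nu-2n-t$. By \eqref{eq:RC2} and \eqref{eq:sym}, the symbols of $[[f_1,f_2]_\bk,f_3]_{\ck}$ and $[f_1,[f_2,f_3]_\bp]_{\cp}$ are respectively
\begin{equation}\label{eq:ST}
\begin{aligned}
S_\bk(\xi_1,\xi_2,\xi_3)&=\tau\big(C^{\la_1,\la_2}_\bk(\xi_1,\xi_2;\cdot)\,C^{\la_3,\la_4}_{\ck}(\xi_3,\xi_4;\cdot)\big),\\
T_\bp(\xi_1,\xi_2,\xi_3)&=\tau\big(C^{\la_2,\la_3}_\bp(\xi_2,\xi_3;\cdot)\,C^{\la_4,\la_1}_{\cp}(\xi_4,\xi_1;\cdot)\big).
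\end{aligned}
\end{equation}
They are polynomial in the weights. We first take the weights generic.

\paragraph{Restriction to a slice.}
Let $S$ be the symbol of a covariant operator from the weights $\la_1,\la_2,\la_3$ to the scalar weight $\la_1+\la_2+\la_3+2n$. Lemma \ref{lem:symbol} applies to $S\Delta(u)^n$. It shows that $S(\ell\xi)=\chi(\ell)^nS(\xi)$, and that $S$ is determined by its restriction to $\xi_3=0$. Since $L$ is transitive on the open set $\Omega$, we may further fix $\xi_4=e$. Thus $S$ is determined by the polynomial
\[
\widetilde S(x)=S(x-e,-x,0).
\]

For $S_\bk$, formulas \eqref{eq:zero}, \eqref{eq:tau} and \eqref{eq:sym} give
\begin{equation}\label{eq:Stilde}
\widetilde S_\bk(x)=\frac{(\la_3)_{\ck}}{(\nu)_{\ck}}\,C^{\la_1,\la_2}_\bk(x-e,-x;e)=\frac{(\la_3)_{\ck}}{(\nu)_{\ck}}\,J^{\la_2,\la_1}_\bk(x).
\end{equation}
For $T_\bp$ and $x\in\Omega$, we use \eqref{eq:zero} and \eqref{eq:tau}, and then \eqref{eq:cov} with $\ell=P(x^{-1/2})$. This yields
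\begin{equation}\label{eq:Ttilde}
\widetilde T_\bp(x)=\frac{(\la_3)_\bp}{(\nu)_\bp}\,\Delta(x)^n\,C^{\la_4,\la_1}_{\cp}(e,x-e;x^{-1})=\frac{(\la_3)_\bp}{(\nu)_\bp}\,\Delta(x)^nJ^{\la_4,\la_1}_{\cp}(x^{-1}).
\end{equation}

\paragraph{Change of basis.}
For $\bm\subseteq\bn$, put $\psi_\bm=(-1)^{|\bm|}(-n)_\bm(\gamma)_\bm\,\phi_\bm$. By \eqref{eq:J} and \eqref{eq:Stilde},
\begin{equation}\label{eq:Spsi}
\widetilde S_\bk=\binom{\bn}{\bk}\frac{(\la_2)_\bk(\la_3)_{\ck}}{(\nu)_\bn}\sum_{\bm\subseteq\bn}\frac{\kappa_\bm I_\bm(\bk;s)}{(\la_2)_\bm(\gamma)_\bm(-n)_\bm}\,\psi_\bm .
\end{equation}
To expand $\widetilde T_\bp$, note that \eqref{eq:compl} gives
\[
(\la_4)_{\cm}=(-1)^{|\cm|}\frac{(\gamma)_\bn}{(\gamma)_\bm},\qquad(\nu)_{\cm}=(-1)^{|\bm|}\frac{(\nu)_\bn}{(-n)_\bm}.
\]
Together with (F4), this shows that
\[
\frac{\Delta(x)^nK_{\cm}(-x^{-1},e)}{(\la_4)_{\cm}}=\frac{d_\bm\,\psi_\bm(x)}{(\nu)_\bn(\gamma)_\bn}.
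\]
Inserting \eqref{eq:J} in \eqref{eq:Ttilde}, we obtain
\[
\widetilde T_\bp=\frac{(-1)^{|\cp|}(\la_3)_\bp\,\kappa_{\cp}}{(\nu)_\bn(\nu)_\bp(\gamma)_\bp}\sum_{\bm\subseteq\bn}d_\bm I_{\cm}(\cp;\bar t)\,\psi_\bm
=\frac{(\la_3)_\bp H_\bp(t)}{(\nu)_\bn(\gamma)_\bp}\sum_{\bm\subseteq\bn}\frac{d_\bm I_{\cm}(\cp;\bar t)}{N_\bp}\,\psi_\bm .
\]
By \eqref{eq:inv}, the square matrices $\big(d_\bm I_{\cm}(\cp;\bar t)/N_\bp\big)_{\bp,\bm}$ and $\big(I_\bm(\bp;t)\big)_{\bm,\bp}$ are inverse to each other. Therefore
\[
\psi_\bm=(\nu)_\bn\sum_{\bp\subseteq\bn}\frac{(\gamma)_\bp\,I_\bm(\bp;t)}{(\la_3)_\bp H_\bp(t)}\,\widetilde T_\bp .
\]
Substituting in \eqref{eq:Spsi} gives $\widetilde S_\bk=\sum_\bp\U\widetilde T_\bp$. Hence $S_\bk=\sum_\bp\U T_\bp$, which is \eqref{eq:main} for generic weights.

\paragraph{Special weights.}
We now use a second slice, namely $(\xi_1,\xi_2,\xi_3,\xi_4)=(e,-x,x,-e)$. By \eqref{eq:top} and \eqref{eq:tau}, for all weights,
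\begin{equation}\label{eq:slice2}
T_\bp(e,-x,x)=h_\bp(t)h_{\cp}(\bar t)\,\frac{K_\bp(x,e)}{(\nu)_{\cp}}=(-1)^{|\cp|}\binom{\bn}{\bp}\frac{H_\bp(t)}{(\nu)_\bn}\,\phi_\bp(x).
\end{equation}
So, up to a non-zero factor independent of the weights, $H_\bp(t)\U$ is the coefficient of $\phi_\bp$ in $S_\bk(e,-x,x)$. It is thus a polynomial in the weights. By continuity, \eqref{eq:main} holds wherever no $H_\bp(t)$ vanishes.

Finally, a box $(i,j)$ of a partition $\bm\subseteq\bn$ satisfies $0\leq m_i+j-2\leq2n-2$ and $0\leq m'_j+i-2\leq2r-2$. It follows that $H_\bp(t)$ is a product of factors $t-c$ with $c$ real and $c\leq2\theta(r-1)$. This completes the proof.\qed

\begin{rema}\label{rem:inverse}
By \eqref{eq:sym}, exchanging $f_1$ and $f_3$ exchanges the two families of iterated brackets, up to the common sign $(-1)^{rn}$. The inverse of \eqref{eq:main} is therefore $T_\bp=\sum_\bk U^{\la_3,\la_2;\bp}_{\la_1;n,\bk}S_\bk$. The $T_\bp$ are generically independent by \eqref{eq:slice2}, so composing the two formulas gives
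\[
\sum_{\bk\subseteq\bn}\binom{\bn}{\bk}\frac{(\la_2)_\bk(\la_3)_{\ck}(\gamma)_\bk}{(\la_1)_\bk H_\bk(s)}\,R_{\bp,\bk}R_{\bq,\bk}
=\delta_{\bp,\bq}\binom{\bn}{\bp}^{-1}\frac{(\la_3)_\bp H_\bp(t)}{(\la_2)_\bp(\la_1)_{\cp}(\gamma)_\bp}.
\]
The weight in this orthogonality relation is positive when all $\la_i>\theta(r-1)$.
\end{rema}

\begin{rema}\label{rem:racah}
As a polynomial in the $y_i^2$ of (I1), the sum $R_{\bp,\bk}$ is the limit $q\to1$ of Okounkov's binomial formula for Koornwinder polynomials \cite[Theorem 7.1]{Okounkov}. The Wilson parameters are
\[
a_1=\tfrac{s-1}2-\theta(r-1),\qquad a_2=\la_2-\tfrac{s-1}2,\qquad a_3=\gamma-\tfrac{s-1}2,\qquad a_4=-n-\tfrac{s-1}2 .
\]
The relation $a_1+a_4+\theta(r-1)=-n$ is the truncation condition defining the multivariable Racah polynomials of \cite{vDS}, and Remark \ref{rem:inverse} recovers their orthogonality for these values of $\theta$. This identification is not used in our proofs.
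\end{rema}

\section{Applications}

\subsection{Associativity identities in higher rank}

In rank one, the associativity of the Eholzer product is the equality of the sums of the two families of iterated brackets. With the normalisations \eqref{eq:RC} and \eqref{eq:RC2}, this equality persists in every rank, with no additional coefficient.

\begin{coro}\label{coro:assoc}
For all $\la_1,\la_2,\la_3\in\C$ and $n\in\N$,
\[
\sum_{\bk\subseteq\bn}[[f_1,f_2]_\bk,f_3]_{\ck}=\sum_{\bp\subseteq\bn}[f_1,[f_2,f_3]_\bp]_{\cp}\ .
\]
\end{coro}
\begin{proof}
Both sides are polynomial in the weights. For generic weights, apply Theorem \ref{thm:main} and the next proposition.
\end{proof}

\begin{prop}
For every $\bp\subseteq\bn$ we have $\sum_{\bk\subseteq\bn}\U=1$, as rational functions of the weights.
\end{prop}
\begin{proof}
We evaluate the symbols at $(\xi_1,\xi_2,\xi_3,\xi_4)=(e,-e,e,-e)$. The value of $T_\bp$ is given by \eqref{eq:slice2}. In the same way, \eqref{eq:top} and \eqref{eq:tau} show that $S_\bk$ takes the value $(-1)^{|\bk|}\binom{\bn}{\bk}H_\bk(s)/(\nu)_\bn$. So Theorem \ref{thm:main} yields
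\begin{equation}\label{eq:sum}
(-1)^{|\bk|}H_\bk(s)=(\la_2)_\bk(\la_3)_{\ck}\sum_{\bp\subseteq\bn}(-1)^{|\cp|}\binom{\bn}{\bp}\frac{(\gamma)_\bp}{(\la_3)_\bp}\,R_{\bp,\bk}.
\end{equation}
Now replace $(\la_1,\la_2,\la_3)$ by $(\nu-n-\la_1,\ \gamma,\ \nu-n-\la_3)$. This substitution, which is a Regge symmetry in rank one, exchanges $s$ with $t$ and $\la_2$ with $\gamma$. It therefore changes $R_{\bp,\bk}$ into $R_{\bk,\bp}$. After we exchange the names $\bk$ and $\bp$, formula \eqref{eq:sum} becomes
\[
(-1)^{|\bp|}H_\bp(t)=(\gamma)_\bp(\nu-n-\la_3)_{\cp}\sum_{\bk\subseteq\bn}(-1)^{|\ck|}\binom{\bn}{\bk}\frac{(\la_2)_\bk}{(\nu-n-\la_3)_\bk}\,R_{\bp,\bk}.
\]
By \eqref{eq:compl}, we have $(\nu-n-\la_3)_{\cp}/(\nu-n-\la_3)_\bk=(-1)^{|\cp|+|\bk|}(\la_3)_{\ck}/(\la_3)_\bp$. The signs cancel, and dividing by $H_\bp(t)$ gives the result.
\end{proof}

\begin{rema}
For $r=1$ this is the associativity of the Eholzer product, which was deduced from the same sum rule in \cite{LP}. For $r\geq2$, Corollary \ref{coro:assoc} concerns scalar arguments and scalar values only. We do not construct an associative product on all vector-valued functions.
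\end{rema}

\subsection{About trilinear identities}

By an \emph{iterated bracket} we mean one of the expressions $[[f_a,f_b]_\bk,f_c]_{\ck}$ or $[f_c,[f_a,f_b]_\bk]_{\ck}$, where $\{a,b,c\}=\{1,2,3\}$ and $\bk\subseteq\bn$. The antisymmetry relations are
\begin{equation}\label{eq:anti}
[f,g]_\bk=(-1)^{|\bk|}[g,f]_\bk,\qquad[F,g]_{\ck}=(-1)^{|\ck|}[g,F]_{\ck}.
\end{equation}

\begin{prop}\label{prop:basis}
Under the hypothesis of Theorem \ref{thm:main}, every linear relation between iterated brackets is a consequence of \eqref{eq:main} and \eqref{eq:anti}.

If $\operatorname{Re}\la_i>\theta(r-1)$ for $i=1,2,3$, then each of the families $\{S_\bk\}$ and $\{T_\bp\}$ is a basis of the space of symbols of covariant tri-differential operators with values of scalar weight $\la_1+\la_2+\la_3+2n$. This space has dimension $\binom{n+r}{r}$.
\end{prop}
\begin{proof}
By \eqref{eq:anti}, every iterated bracket is, up to sign, of one of the forms
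\[
[f_1,[f_2,f_3]_\bp]_{\cp},\qquad[[f_1,f_2]_\bk,f_3]_{\ck},\qquad[[f_1,f_3]_\bk,f_2]_{\ck}.
\]
Theorem \ref{thm:main} applies to both $(f_1,f_2,f_3)$ and $(f_1,f_3,f_2)$, since its hypothesis involves only $\la_2+\la_3$. Together with \eqref{eq:anti}, it expresses the last two forms in terms of the first. The brackets of the first form are linearly independent by \eqref{eq:slice2}. So this rewriting turns any relation into the trivial one.

Under the second hypothesis the $D_{\la_i}$ are invertible, so the map $S\mapsto\widetilde S$ is injective. The polynomial $\widetilde S$ is $M$-invariant, hence is a symmetric polynomial in the $r$ eigenvalues of $x$. Moreover $\Delta(x)^n\widetilde S(x^{-1})=S(e-x,-e,0)$ is a polynomial, so $\widetilde S$ has degree at most $n$ in each eigenvalue. The dimension is thus at most $\binom{n+r}{r}$, which is the number of partitions $\bp\subseteq\bn$. The $T_\bp$ are independent, so they form a basis. The same holds for the $S_\bk$ by exchanging $f_1$ and $f_3$.
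\end{proof}

\begin{example}\label{ex:rank2}
For $\bk=\mathbf 0$ we have $R_{\bp,\mathbf 0}=1$, and Theorem \ref{thm:main} becomes a product rule for the scalar brackets:
\[
[f_1f_2,f_3]_\bn=\sum_{\bp\subseteq\bn}\frac{(\la_3)_\bn(\gamma)_\bp}{(\la_3)_\bp H_\bp(t)}\,[f_1,[f_2,f_3]_\bp]_{\cp}\ .
\]
When all $\la_i>\theta(r-1)$, every coefficient is positive. Thus for $r\geq2$ and $n\geq1$, the left-hand side is not a combination of the terms with scalar inner bracket, that is, with $\bp=(p,\dots,p)$.

For instance, take Siegel modular forms of degree two ($r=2$, $\theta=\frac12$) and $n=1$. Then $\gamma=\la_1+\la_2+\la_3-\frac12$, and
\begin{multline*}
[f_1f_2,f_3]_{(1,1)}=\frac{\la_3(\la_3-\frac12)}{t(t-\frac12)}\,[f_1,f_2f_3]_{(1,1)}+\frac{(\la_3-\frac12)\gamma}{t(t-1)}\,[f_1,[f_2,f_3]_{(1,0)}]_{(1,0)}\\
+\frac{\gamma(\gamma-\frac12)}{(t-\frac12)(t-1)}\,f_1\,[f_2,f_3]_{(1,1)} .
\end{multline*}
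The middle term passes through the $\mathrm{Sym}^2$-valued form $\la_2f_2\,\partial f_3-\la_3f_3\,\partial f_2$.
\end{example}

\end{document}
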